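# Intersections of closed geodesics in negatively curved arithmetic manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Douba, McReynolds, Paupert and Vittore proved that all closed geodesics in an arithmetic complex hyperbolic surface of second type are simple. We determine all negatively curved arithmetic locally symmetric manifolds of real dimension at least four with this property. They are the complex hyperbolic $n$-manifolds defined by division algebras of odd degree $n+1$. Their closed geodesics are also pairwise disjoint if and only if $3\nmid n+1$.

## 1. Introduction

Closed geodesics are primitive and unoriented throughout.

### Previous results

Chinburg and Reid [CR] constructed closed arithmetic hyperbolic 3-manifolds all of whose closed geodesics are simple. Douba, McReynolds, Paupert and Vittore [DMPV] proved the same property for arithmetic complex hyperbolic surfaces of second type. They deduced that these are the only negatively curved arithmetic examples of real dimension four. To our knowledge, no finite-volume negatively curved locally symmetric example of larger dimension was known.

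A totally geodesic surface of finite area forces infinitely many non-simple closed geodesics, but non-simple closed geodesics can also occur without such surfaces [JR1]. Luo–Marković [LM] and Han–Yang [HY] showed that *almost all* closed geodesics in a closed real hyperbolic manifold of dimension at least three are simple.

One can also ask that the closed geodesics be simple *and pairwise disjoint*. This holds for generic metrics on closed manifolds of dimension at least three [Ra], and for certain hyperbolic 3-manifolds of infinite volume [BW]. It fails for every closed arithmetic hyperbolic 3-manifold [JR2]. We know of no earlier negatively curved locally symmetric example of finite volume.

### New results

Let $F\subset\mathbb R$ be a totally real number field, with given real place $\nu_0$, and let $E\subset\mathbb C$ be a totally imaginary quadratic extension of $F$. Let $A$ be a central simple $E$-algebra of degree $N=n+1$, with an involution $\tau$ that induces the nontrivial automorphism of $E/F$. At each real place of $F$, the involution $\tau$ is the adjoint for a Hermitian form on $\mathbb C^N$. We call $(A,\tau)$ *admissible* if this form has signature $(n,1)$ at $\nu_0$ and is definite at the other real places.

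Put $G=\mathrm{SU}(A,\tau)$. Up to isometry, every arithmetic complex hyperbolic $n$-manifold with $n\ge2$ is $\mathrm H^n_{\mathbb C}/\Gamma$, where $\Gamma$ is torsion-free and commensurable with the image of $G(\mathcal O_F)$ for an admissible pair [WM]. We say that the manifold is of *division type* if $A$ is a division algebra. For $n=2$ this is the second type of [DMPV].

**Theorem A.** *Let $M$ be an arithmetic complex hyperbolic $n$-manifold, $n\ge2$.*

1. *If $M$ is of division type and $\gcd(n+1,6)=1$, then all closed geodesics of $M$ are simple and pairwise disjoint.*
2. *If $M$ is of division type and $\gcd(n+1,6)=3$, then all closed geodesics of $M$ are simple. The points at which two distinct closed geodesics meet are dense in $M$. Two such geodesics always meet at right angles, and the ratio of their lengths is irrational.*
3. *In all other cases, $M$ has infinitely many non-simple closed geodesics.*

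The main theorem of [DMPV] is the first assertion of (2) for $n=2$.

Manifolds of division type are compact, and they exist for every $n$ and every $E/F$. Indeed, take the division algebra with invariants $\pm1/N$ at the two places above a place of $F$ that splits in $E$. It has an involution of the second kind, whose signatures can be adjusted by weak approximation. Varying $F$ gives infinitely many commensurability classes in each dimension. The first examples in (1) have complex dimension four.

**Theorem B.** *Let $M$ be a negatively curved arithmetic locally symmetric manifold.*

1. *Suppose $\dim_{\mathbb R}M\ge4$. All closed geodesics of $M$ are simple if and only if $M$ is a complex hyperbolic $n$-manifold of division type with $n$ even. Otherwise, infinitely many are non-simple.*
2. *With no restriction on dimension, the closed geodesics of $M$ are simple and pairwise disjoint if and only if $M$ is a complex hyperbolic $n$-manifold of division type with $\gcd(n+1,6)=1$.*

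For real hyperbolic manifolds, including the trialitarian 7-manifolds, Theorem B rests on the following result. It requires no congruence hypothesis.

**Theorem C.** *Let $M$ be an arithmetic hyperbolic 3-manifold whose invariant trace field has degree at most $3$ over a totally real subfield. Then $M$ has infinitely many non-simple closed geodesics.*

We do not determine which of the remaining arithmetic 3-manifolds have only simple closed geodesics.

### Method

As in [DMPV], we start from the point reflection at an intersection point. Instead of using trace identities, we study the complex reflection group generated by all its Galois conjugates. Applying Galois automorphisms to intersection conditions is in the spirit of [CR, JR2]. The exceptional role of the prime $3$ corresponds to the classical fact that the reflection group $G(3,3,3)$ has several systems of imprimitivity [Co], although we do not use that fact.

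## 2. Conventions

Let $M=X/\Gamma$ be a negatively curved locally symmetric manifold of finite volume. An *axis* is a geodesic line in $X$ covering a closed geodesic of $M$. The set of axes depends only on the commensurability class of $\Gamma$, so it is invariant under the commensurator. Two lines *cross* if they are distinct and meet.

A closed geodesic is non-simple exactly when two of its lifts cross. The closed geodesics are all simple and pairwise disjoint exactly when no two axes cross.

We say that $M$ *has small angles* if its closed geodesics have self-intersections at arbitrarily small positive angles. Each closed geodesic has finitely many self-intersections, so such an $M$ has infinitely many non-simple closed geodesics.

**Lemma 2.1.** *Finite-area hyperbolic surfaces have small angles. If a subgroup $\Lambda<\Gamma$ acts as a lattice on a totally geodesic subspace $Y\subset X$, and $Y/\Lambda$ has small angles, then so does $M$.*

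*Proof.* Normalize a hyperbolic element of the surface group as $g(z)=\lambda z$, with $\lambda>1$. If $u>0$ and $u'$ is slightly larger than $\lambda u$, the line with endpoints $u,u'$ crosses its $g$-translate at a small angle. Endpoint pairs of axes are dense, which proves the first assertion. The second holds because $\Lambda$-equivalent axes in $Y$ are $\Gamma$-equivalent axes in $X$. ∎

We freely use class field theory, the description of central simple algebras over number fields by local invariants, and weak and strong approximation. For an $F$-algebra $R$ and a place $v$ of $F$, we write $R_v=R\otimes_FF_v$.

## 3. Crossing axes in odd degree

In this section $(A,\tau)$ is admissible and $A$ is a division algebra of odd degree $N\ge3$. Write $\ell(a)$ for the translation length of a loxodromic element $a$, in holomorphic sectional curvature $-1$.

**Theorem 3.1.** *Suppose that the translation axes of two loxodromic elements $a,b\in G(F)$ cross. Then $3\mid N$, the two axes are perpendicular, and $\ell(a)/\ell(b)\notin\mathbb Q$.*

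### The Galois action

Let $V=\mathbb C^{n,1}$ and $J=\{x\in A:\tau(x)=x\}$. Then $A=J\otimes_FE$, so
$$\operatorname{End}(V)=A\otimes_E\mathbb C=J\otimes_F\mathbb C .$$
The group $\mathcal G=\operatorname{Aut}(\mathbb C/F)$ acts on $J\otimes_F\mathbb C$ through the second factor.

An element $\sigma$ of $\mathcal G_E=\operatorname{Aut}(\mathbb C/E)$ acts on $A\otimes_E\mathbb C$ by the ring automorphism $x\otimes z\mapsto x\otimes\sigma(z)$. Any other $\sigma\in\mathcal G$ acts by the anti-automorphism $x\otimes z\mapsto\tau(x)\otimes\sigma(z)$. In both cases $\operatorname{tr}\circ\,\sigma=\sigma\circ\operatorname{tr}$, so $\sigma$ preserves the set of rank-one idempotents. Complex conjugation $c\in\mathcal G$ acts as the Hermitian adjoint $*$.

Let $a\in G(F)$ be loxodromic. It has simple eigenvalues $\lambda_1$ and $\lambda_2=1/\overline{\lambda_1}$ with
$$\lambda_1/\lambda_2=|\lambda_1|^2=e^{\ell(a)}.$$
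Their eigenlines $p_1,p_2$ are null, and they are the endpoints of the axis. The other eigenvalues have modulus one.

Since $A$ is a division algebra, $E[a]$ is a field, and the characteristic polynomial of $a$ is a power of its minimal polynomial over $E$. It has a simple root, so $[E[a]:E]=N$ and all the eigenvalues $\lambda_1,\dots,\lambda_N$ are simple. Let $p_i$ be the eigenlines and $P_i$ the spectral projections.

The field $E[a]$ is $\tau$-stable, because $\tau(a)=a^{-1}$. Hence $E[a]=K\otimes_FE$ with $K=E[a]\cap J$. The $P_i$ are the primitive idempotents of $K\otimes_F\mathbb C$, so $\mathcal G$ permutes them as it permutes the $F$-embeddings $K\to\mathbb C$. The subgroup $\mathcal G_E$ is transitive, since $K\otimes_FE$ is a field. Finally, $P_i^*$ is the projection for the eigenvalue $1/\overline{\lambda_i}$, so $c$ acts as the transposition $(12)$.

Define $\mu_j,q_j,Q_j$ in the same way for $b$. The actions on the $P_i$ and the $Q_j$ give a homomorphism
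$$\pi:\mathcal G\to S_N\times S_N,\qquad \pi(c)=((12),(12)).$$

### Proof of Theorem 3.1

**Step 1: a reflection group.** Let $x\subset V$ be the negative line at which the axes cross. Let $R$ be the orthogonal projection onto $x$, and put $s=1-2R$.

We may write $x=\mathbb C(e_1+e_2)$ with $e_i\in p_i$ and $\langle e_1,e_2\rangle=-1$. Then $se_1=-e_2$ and $se_2=-e_1$, while $s$ is the identity on $p_i$ for $i\ge3$. The same description applies to the $q_j$. Thus conjugation by $s$ permutes the $P_i$ and the $Q_j$ by $\pi(c)$.

Let $\mathcal R=\{\sigma(s):\sigma\in\mathcal G\}$, and let $W<\mathrm{GL}(V)$ be the group generated by $\mathcal R$. Each $t\in\mathcal R$ is an involution for which $\operatorname{im}(1-t)$ is a line, called its *root line*. Whether $\sigma$ is an automorphism or an anti-automorphism, we have
$$\sigma(s)\sigma(P_i)\sigma(s)=\sigma(sP_is),$$
and likewise for $Q_j$. So $\sigma(s)$ permutes the two families by $\pi(\sigma c\sigma^{-1})$, which is a pair of transpositions. If $t\in\mathcal R$ exchanges $p_i$ and $p_j$, its root line lies in $p_i+p_j$. The same holds for the $q_j$.

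The image of $W$ in $S_N\times S_N$ is therefore the normal closure of $\pi(c)$ in $\pi(\mathcal G)$. In particular, $\mathcal G_E$ permutes transitively the $W$-orbits on each family.

Let $I$ and $I'$ be the index sets of the orbits of $P_1$ and $Q_1$, with sizes $r$ and $r'$. Both sets contain $1$ and $2$, and both sizes divide $N$. Hence $r$ and $r'$ are odd and at least $3$. Renumber so that $I=\{1,\dots,r\}$ and $I'=\{1,\dots,r'\}$.

Let $H$ be the image of $W$ in $S_r\times S_{r'}$. A transitive permutation group generated by transpositions is the full symmetric group, so $H$ surjects onto both factors. For odd $r\ge3$, the normal subgroups of $S_r$ are $1$, $\mathrm{Alt}_r$ and $S_r$. By Goursat's lemma, either $H$ is the graph of an isomorphism, or
$$H\supset\mathrm{Alt}_r\times\mathrm{Alt}_{r'}.\tag{3.1}$$

**Step 2: $H$ is not a graph.** Suppose that it is. Then $r=r'\ne6$, so the isomorphism comes from a bijection $I\to I'$. This bijection preserves $\{1,2\}$, since $((12),(12))\in H$. After renumbering, and replacing $b$ by $b^{-1}$ if necessary, each $w\in W$ induces the same permutation on $p_1,\dots,p_r$ as on $q_1,\dots,q_r$.

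If $p_1+p_2=q_1+q_2$, then applying an element of $W$ that induces $(23)$ gives $p_1+p_3=q_1+q_3$. Intersecting gives $p_1=q_1$. This is impossible, because crossing geodesics have no common endpoint. Hence $(p_1+p_2)\cap(q_1+q_2)=x$. It follows that
$$L_{ij}=(p_i+p_j)\cap(q_i+q_j)\qquad(i\ne j\text{ in }I)$$
is always a line, and $W$ permutes these lines according to its action on indices.

Let $\mathcal R_I$ consist of those $t\in\mathcal R$ that exchange two of $p_1,\dots,p_r$. If such a $t$ induces $(ij)$, its root line is $L_{ij}$. Let $U$ be the sum of the root lines of the elements of $\mathcal R_I$.

The transpositions induced by $\mathcal R_I$ are the edges of a connected graph on $I$. A spanning tree gives $t_1,\dots,t_{r-1}\in\mathcal R_I$ whose images generate $S_r$. The sum of their root lines is invariant under each $t_i$, so it contains every $L_{ij}$. Therefore
$$1\le\dim U\le r-1.\tag{3.2}$$

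The stabilizer of $\{P_1,\dots,P_r\}$ in $\mathcal G_E$ is $\operatorname{Aut}(\mathbb C/E_1)$, for a field $E_1$ with $[E_1:E]=N/r$. It preserves $\mathcal R_I$, and hence it preserves the right ideal
$$\sum_{t\in\mathcal R_I}(1-t)\operatorname{End}(V)=\operatorname{Hom}(V,U).$$
By Galois descent, this ideal comes from a right ideal of $A\otimes_EE_1$ of $E_1$-dimension $N\dim U$. The latter is a right vector space over the division algebra $A$. Its $E$-dimension $(N/r)N\dim U$ is therefore divisible by $N^2$. Thus $r\mid\dim U$, contradicting (3.2).

So (3.1) holds.

**Step 3: $r=r'=3$.** Suppose $r\ge5$. By (3.1), for each $j=2,3,4$ there is $w_j\in W$ that preserves each of $p_1,q_1,q_2$ and sends $p_2$ to $p_j$. The three vectors $w_j(e_1+e_2)$ are linearly independent. They all lie in the two-dimensional space $q_1+q_2$, which is absurd. Hence $r=3$, and symmetrically $r'=3$. In particular, $3\mid N$.

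**Step 4: the angle.** Conjugation by $W$ preserves traces. By (3.1), $\operatorname{tr}(P_iQ_j)$ is independent of $i,j\in\{1,2,3\}$. Consequently
$$\operatorname{tr}\big((P_1-P_2)(Q_1-Q_2)\big)=0.$$
The elements $P_1-P_2$ and $Q_1-Q_2$ lie in $\mathfrak{su}(V)$ and anticommute with $s$. They are the infinitesimal transvections along the two axes. The $(-1)$-eigenspace of $\operatorname{Ad}(s)$ in $\mathfrak{su}(V)$ is identified with $T_x\mathrm H^n_{\mathbb C}$, and on it the Riemannian metric is a multiple of the trace form. So the axes are perpendicular.

**Step 5: the lengths.** The image of $W$ lies in $\pi(\mathcal G)$. By (3.1), some $\sigma\in\mathcal G$ fixes $P_1,P_2,P_3$ and permutes $Q_1,Q_2,Q_3$ by a 3-cycle. Replacing $\sigma$ by its square, we may assume $\sigma\in\mathcal G_E$. Then $\sigma$ fixes $\lambda_i=\operatorname{tr}(aP_i)$ for $i\le3$, and it permutes $\mu_1,\mu_2,\mu_3$ cyclically.

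Suppose $u\,\ell(a)=u'\ell(b)$ with $u,u'$ positive integers. Then
$$\xi=(\lambda_1/\lambda_2)^u=(\mu_1/\mu_2)^{u'}>1.$$
The first expression gives $\sigma(\xi)=\xi$, and the second gives $\xi\,\sigma(\xi)\,\sigma^2(\xi)=1$. Hence $\xi^3=1$, a contradiction. ∎

## 4. Totally geodesic subspaces

The construction in this section is of a familiar kind, but we need a precise existence statement. We use the following theorem of Prasad and Rapinchuk [PR, Theorem A(i)].

> Let $L/E$ be a field extension of degree $N$, with an involutive automorphism extending $\tau|_E$. Then $L$ has an $E$-embedding in $(A,\tau)$ respecting the involutions if and only if it has one over $F_v$ for every place $v$ of $F$.

**Lemma 4.1.** *Let $(A,\tau)$ be admissible of degree $N=mr$, with $r\ge2$. There is a totally real extension $F_1/F$ of degree $m$ inside $A$, fixed pointwise by $\tau$, with the following properties.*

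1. *The centralizer $A_1$ of $F_1$, with the involution $\tau$, is admissible of degree $r$ over $F_1E/F_1$.*
2. *If the index of $A$ divides $m$, then $A_1$ is split.*

*Moreover, an arithmetic subgroup of $\mathrm{SU}(A_1,\tau)$ lies in $G(\mathcal O_F)$ and acts as a lattice on a totally geodesic $\mathrm H^{r-1}_{\mathbb C}\subset\mathrm H^n_{\mathbb C}$.*

*Proof.* Recall that $A$ can ramify only above places of $F$ that split in $E$. Let $\Sigma$ be a nonempty finite set of finite places containing all those at which $G$ is not quasi-split.

For each $v\in\Sigma$, choose a tower of fields $F_v\subset F_{1,v}\subset K_v$ of successive degrees $m$ and $r$. If $E_v$ is a field, arrange that it does not embed in $K_v$. To do so, take the tower totally ramified when $E_v/F_v$ is unramified, and unramified otherwise. Weak approximation and Krasner's lemma give totally real fields $F\subset F_1\subset K$ with these completions.

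We check that $L=KE$, with complex conjugation, embeds locally in $(A,\tau)$.

- At a real place, use the diagonal matrices in an orthogonal basis.
- At a finite place $v$ split in $E$, it suffices to embed $K_v$ in one simple factor of $A_v$. This is possible because either that factor is split or $K_v$ is a field of degree $N$.
- At a finite nonsplit place, $\tau$ is the adjoint for a Hermitian form $h$ over $E_v$. It suffices to show that $h$ is similar to
$$h_\delta(x,y)=\operatorname{Tr}_{L_v/E_v}(\delta x\bar y)$$
for some $\delta\in K_v^\times$.

In the last case, first let $v\in\Sigma$. Hermitian forms of rank $N$ are classified by their determinant in $F_v^\times/\mathrm N(E_v^\times)$, and $\det h_\delta=\mathrm N_{K_v/F_v}(\delta)\det h_1$. By local class field theory both classes occur, since $E_v$ does not embed in $K_v$.

Now let $v\notin\Sigma$. Write $K_v=F_v[\alpha]$, let $f$ be the characteristic polynomial of $\alpha$, and take $\delta=1/f'(\alpha)$. Euler's formula gives $\operatorname{Tr}(\delta\alpha^i)=0$ for $0\le i\le N-2$. So $h_\delta$ has maximal Witt index, as does $h$, and any two such forms are similar.

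The quoted theorem now embeds $L$ in $(A,\tau)$. The centralizer $A_1$ is central simple of degree $r$ over $F_1E$, and is Brauer equivalent to $A\otimes_EF_1E$. At every ramified place of $A$, the extension $F_1E/E$ has local degree $m$. This proves (2).

At a real place $\nu$ of $F$, the idempotents of $F_1\otimes_FF_\nu=\mathbb R^m$ decompose the Hermitian space into $m$ orthogonal subspaces of dimension $r$. Among all these subspaces, for all $\nu$, exactly one is indefinite. It occurs at $\nu_0$ and has signature $(r-1,1)$. This proves (1). The last assertion follows from the Borel–Harish-Chandra theorem. ∎

**Corollary 4.2.** *If $N$ is even, or $A$ is not a division algebra, then every manifold associated with $(A,\tau)$ has small angles.*

*Proof.* If $N$ is even, apply Lemma 4.1 with $r=2$, and then Lemma 2.1.

If $A$ is not a division algebra, take $m$ to be its index. Then $A_1$ is split, and its involution is the adjoint for a Hermitian form over $F_1E$. Diagonalize this form and choose a binary subform that is indefinite at the distinguished place. Its integral special unitary group acts as a lattice on a complex geodesic, so Lemma 2.1 applies. ∎

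## 5. Crossing axes in degree three

**Proposition 5.1.** *If $(A,\tau)$ is admissible and $A$ is a division algebra of degree $3$, then $G(\mathcal O_F)$ contains two loxodromic elements whose axes cross.*

*Proof.* We construct a dihedral presentation of $(A,\tau)$. For related constructions, see [HKRT].

**Step 1: the algebra.** Choose a cubic extension $K/F$ with the following local properties:

- it has exactly one complex place, and that place lies above $\nu_0$;
- $K_v$ is a field whenever $A$ ramifies above $v$;
- it splits completely at some finite place that is inert in $E$.

Then $KE$ splits $A$. The Galois closure $\widetilde K/F$ has group $S_3$, and its quadratic subfield $\Delta$ differs from $E$. Put $\Omega=\widetilde KE$ and $E'=\Delta E$. Write
$$\operatorname{Gal}(\Omega/F)=\langle\rho,\varepsilon\rangle\times\langle\iota\rangle.$$
Here $\rho$ has order $3$ and fixes $E'$, the involution $\varepsilon$ fixes $KE$, and the involution $\iota$ fixes $\widetilde K$. Embed $\Omega$ in $\mathbb C$ over $E$ so that $K\subset\mathbb R$. Complex conjugation then restricts to $\varepsilon\iota$.

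For $\beta\in E'^\times$, let $[\beta]\in\operatorname{Br}(E')$ be the class of the cyclic algebra
$$\Omega\oplus\Omega y\oplus\Omega y^2,\qquad y^3=\beta,\qquad yz=\rho(z)y\quad(z\in\Omega).\tag{5.1}$$
Since $\Omega$ splits $A$, we have $[A\otimes_EE']=[\beta_0]$ for some $\beta_0$. This class is fixed by $\varepsilon$, because it comes from $E$. It is inverted by $\iota$, because $A$ carries $\tau$. As $\varepsilon$ inverts $\rho$ and $\iota$ commutes with $\rho$, we obtain
$$[\varepsilon\beta_0]=[\iota\beta_0]=-[\beta_0],\qquad[\varepsilon\iota\beta_0]=[\beta_0].$$
Set
$$\beta=\frac{\beta_0\cdot\varepsilon\iota(\beta_0)}{\varepsilon(\beta_0)\,\iota(\beta_0)}.$$
Then $[\beta]=4[\beta_0]=[\beta_0]$ and $\varepsilon(\beta)=\iota(\beta)=\beta^{-1}$.

Let $D'$ be the algebra (5.1) for this $\beta$. Extend $\varepsilon$ to an automorphism of $D'$, and $\iota$ to an anti-automorphism $\tau'$, in both cases by $y\mapsto y^{-1}$. These maps respect the relations, commute, and have order two.

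The fixed algebra $D=(D')^\varepsilon$ is central simple over $E$, with $D\otimes_EE'=D'$. The class $[D]-[A]$ is killed by $3$, and also by $[E':E]=2$. Thus $D\cong A$. The involution $\tau'$ restricts to an involution of the second kind on $D$ that fixes $K$ pointwise.

**Step 2: the involution.** A real place $\nu\ne\nu_0$ extends to a real place of $\Delta$. There $D_\nu=D'\otimes_\Delta\mathbb R$, and $\iota$ is coordinatewise conjugation on $\Omega\otimes_\Delta\mathbb R=\mathbb C^3$. For nonzero $z=\sum z_iy^i\in D_\nu$,
$$\operatorname{Trd}(\tau'(z)z)=\sum_i\operatorname{Tr}_{\Omega/E'}(\iota(z_i)z_i)>0.$$
So the Hermitian form of $\tau'$ is definite at $\nu$. At $\nu_0$, the adjoint exchanges two primitive idempotents of $K\otimes_F\mathbb C$, so the form is isotropic. Hence $(D,\tau')$ is admissible.

Identify $D$ with $A$, and write $\tau'(z)=h^{-1}\tau(z)h$ with $\tau(h)=h$. Replacing $h$ by $\operatorname{Nrd}(h)h$, we may assume that $\operatorname{Nrd}(h)$ is a square in $F$. At each real place, the three-dimensional Hermitian forms associated with $1$ and $h$ have the same signature up to sign, and their determinants have the same sign. Since the dimension is odd, their signatures agree.

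Landherr's theorem [Sch, Chapter 10, §6] says that Hermitian forms over $(A,\tau)$ are classified by their rank, their determinant in $F^\times/\mathrm N(E^\times)$, and their signatures. So $h=\tau(g)g$ for some $g\in A^\times$. Conjugation by $g$ identifies $(D,\tau')$ with $(A,\tau)$.

**Step 3: two crossing lines.** We now have $\operatorname{End}(V)=D'\otimes_{E'}\mathbb C$. The adjoint restricts to $\tau'\varepsilon$ on $D'$, because the two maps agree on $D$ and on $E'$. In particular, $y^*=y$ and $\beta$ is real. Using the real cube root, put $u=\beta^{-1/3}y$. Then $u^*=u$ and $u^3=1$.

Let $P_0$ be the self-adjoint primitive idempotent of $K\otimes_F\mathbb C$, and let $e_0$ span its image. The vectors $e_i=u^ie_0$, for $i\in\mathbb Z/3$, form an eigenbasis for $K$. We have $\langle e_i,e_j\rangle=\langle e_{i+j},e_0\rangle$, which vanishes unless $i+j=0$. As the signature is $(2,1)$, we can scale $e_0$ so that
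$$\langle e_i,e_j\rangle=\delta_{i+j,0}.$$
Let $\omega$ be a primitive cube root of unity. The vectors $f_j=\sum_i\omega^{ij}e_i$ form an eigenbasis for $u$, and
$$\langle f_i,f_j\rangle=3\delta_{i+j,0},\qquad f_1-f_{-1}=(\omega-\omega^{-1})(e_1-e_{-1}).$$
The two distinct geodesic lines
$$\{[te_1-t^{-1}e_{-1}]:t>0\},\qquad\{[tf_1-t^{-1}f_{-1}]:t>0\}\tag{5.2}$$
therefore meet at $t=1$.

**Step 4: both lines are axes.** The element $y+y^{-1}$ lies in $D$, is fixed by $\tau'$, and is not central. So $K'=F(y+y^{-1})$ is a cubic field with $K'\otimes_F\mathbb C=\mathbb C[u]$. Its complex places correspond to pairs of primitive idempotents exchanged by the adjoint. There is one such pair at $\nu_0$ and none at a definite place. Thus $K'$, like $K$, has exactly one complex place.

Let $K''$ be $K$ or $K'$. By Dirichlet's theorem, the unit rank of $K''E$ exceeds that of $K''$ by one. Hence $K''E$ contains a unit $\eta$ of infinite order with $\tau(\eta)\eta=1$. Its reduced norm is an algebraic integer all of whose conjugates have modulus one, so it is a root of unity.

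A power of $\eta$ therefore lies in $G(\mathcal O_F)$. This power is semisimple and has infinite order in a discrete group, so it is loxodromic. Its null eigenlines are spanned by $e_{\pm1}$ if $K''=K$, and by $f_{\pm1}$ if $K''=K'$. Its axis is the corresponding line in (5.2). ∎

### Proof of Theorem A

Part (3) is Corollary 4.2. Assume now that $A$ is a division algebra of odd degree $N$.

Every lift of a closed geodesic $\gamma$ is the axis of an element of $G(\mathcal O_F)$ whose translation length is an integer multiple of the length of $\gamma$. By Theorem 3.1, two lifts of $\gamma$ cannot cross, so $\gamma$ is simple. The same theorem gives disjointness when $3\nmid N$, and the assertions about angles and lengths in (2).

If $3\mid N$, apply Lemma 4.1 with $r=3$. The subalgebra $A_1\subset A$ is a division algebra, so Proposition 5.1 provides two crossing axes. They cover distinct closed geodesics, since all closed geodesics are simple. The group $G(F)$ preserves the set of axes and is dense in $\mathrm{SU}(n,1)$. The crossing points are therefore dense. ∎

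## 6. Hyperbolic 3-manifolds

Let $M$ be an arithmetic hyperbolic 3-manifold. Its invariant trace field $k\subset\mathbb C$ has exactly one complex place, and its invariant quaternion algebra $B$ ramifies at every real place of $k$ [MR]. Choose an arithmetic subgroup $\Lambda$ of the norm-one group $B^1$ whose image lies in $\pi_1M$.

If $B$ is split, then $\Lambda\cap\mathrm{SL}_2(\mathbb Z)$ is a Fuchsian lattice, and $M$ has small angles. We assume from now on that $B$ is a division algebra.

A nonzero pure quaternion $X$ acts on $\mathrm H^3_{\mathbb R}$ as the half-turn about a line $\ell_X$. **This line is always an axis.** Indeed, $k(X)$ is totally imaginary, so its units of relative norm one have rank one by Dirichlet's theorem. A power of such a unit of infinite order is a loxodromic element of $\Lambda$ commuting with $X$.

Suppose now that $F\subset k$ is totally real and $d=[k:F]\in\{2,3\}$. We view $F\subset\mathbb R$ through $k\subset\mathbb C$, and call this place $\nu_0$. We prove Theorem C by showing that $M$ has small angles.

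For $g\in\Lambda\setminus\{\pm1\}$, write $g=t+i$ with $t\in k$ and $i$ pure. Put
$$\delta=i^2=t^2-1,\qquad\theta=-1/\delta.$$
We write $(a,b)$ for the quaternion algebra with these Hilbert symbol entries.

**Lemma 6.1.** *Suppose that $s\in F$, $s>1$, $s\ne\theta$, and $B\cong(\delta,\theta-s)_k$. Then a closed geodesic of $M$ intersects itself at angle $\arccos(1-2/s)$.*

*Proof.* By the Skolem–Noether theorem, there is $j\in B$ with $ij=-ji$ and $j^2=(\theta-s)^{-1}$. Put $X=i+j$ and $Y=gXg^{-1}=i+g^2j$. Since $\frac12\operatorname{tr}(g^2)=1+2\delta$, we have
$$X^2=\frac{s}{\theta(\theta-s)},\qquad\tfrac12\operatorname{tr}(XY)=X^2+2\delta j^2=\Big(1-\frac2s\Big)X^2.$$
So $XY/X^2$ has norm one and trace $2(1-2/s)\in(-2,2)$. It is a nontrivial elliptic element.

The product of two half-turns is a nontrivial elliptic element exactly when their lines cross, and it then rotates through twice the crossing angle. Hence the axes $\ell_X$ and $\ell_Y=g\ell_X$ cross at the stated angle. ∎

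**Lemma 6.2.** *For each $C>1$ there is $g\in\Lambda\setminus\{\pm1\}$ such that:*

1. *$\theta\notin F$, and $\theta>C$ at every real place of $k$;*
2. *for every place $v$ of $F$, there is $s_v\in F_v$ with $\theta-s_v\in k_v^\times$ and $B_v\cong(\delta,\theta-s_v)_{k_v}$.*

*At a real place $v$, every sufficiently large $s_v$ works.*

*Proof.* At real places of $k$ we have $\delta<0$, which gives the last assertion. At a finite place where $B_v$ is split, take $s_v=0$, since $(\delta,-1/\delta)$ is split. Let $\Sigma_0$ be a nonempty finite set of finite places containing all the remaining ones.

Fix $v\in\Sigma_0$. At most one field factor of $k_v$ has even degree over $F_v$, and that factor is quadratic. Since $F_v$ has at least four square classes, some $b\in F_v^\times$ is a nonsquare in every factor.

Every quadratic field extension of a nonarchimedean local field splits every quaternion algebra. So $B_v\cong(b,1-x)$ for some $x\in k_v$. Multiplying $1-x$ by a square, we can arrange that $x$ is invertible and $x\notin F_v$. Since $(x,1-x)$ is split, we also have $B_v\cong(bx,1-x)$.

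Choose a pure $i_v\in B_v$ with $i_v^2=bx$. For small $e\in F_v^\times$, put
$$g_v=\sqrt{1+e^2bx}+e\,i_v\in B_v^1,\qquad s_v=-\frac1{e^2b},$$
using the square root near $1$. The invariants of $g_v$ satisfy
$$\delta_v=e^2bx\notin F_v,\qquad\theta_v-s_v=-(1-x)/\delta_v.$$
Thus $(\delta_v,\theta_v-s_v)\cong(\delta_v,1-x)\cong B_v$. These conditions persist when $g_v$ is perturbed slightly.

By strong approximation for $B^1$ relative to the complex place, the closure of $\Lambda$ in
$$\prod_{w\text{ real}}(B\otimes_kk_w)^1\times\prod_{v\in\Sigma_0}B_v^1$$
is open. No congruence hypothesis is needed, because a closed subgroup of finite index in an open subgroup is open. Since $g_v\to1$ as $e\to0$, we can choose $g\in\Lambda$ close to $g_v$ for each $v\in\Sigma_0$ and close to $1$ at the real places. This $g$ satisfies (1) and (2). ∎

Fix such a $g$. Then $k=F(\theta)$, since $d$ is prime. Write $B=(\delta,\beta)_k$ and $L=k(\sqrt\delta)$. The condition $B\cong(\delta,\theta-s)$ is equivalent to the solubility of
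$$\beta\,\mathrm N_{L/k}(z)=\theta-s,\qquad z\in L.\tag{6.1}$$
Expand
$$\beta\,\mathrm N_{L/k}(z)=q_0(z)+q_1(z)\theta+\dots+q_{d-1}(z)\theta^{d-1}.$$
The $q_m$ are quadratic forms on the $2d$-dimensional $F$-space $L$. Every nontrivial $F$-linear combination of them is nondegenerate, being the transfer of a nondegenerate $k$-form by a nonzero linear functional.

**Lemma 6.3.** *Equation (6.1) has a solution with $s\in F$ and $s>C$.*

*Proof.* Suppose $d=2$. We must solve $q_1(z)=1$, and then $s=-q_0(z)$. Lemma 6.2 gives local solutions everywhere. The Hasse–Minkowski theorem and weak approximation on quadrics give a global solution with $s$ close to $s_{\nu_0}$, which we may take larger than $C$.

Suppose $d=3$. We must solve
$$q_1(z)=1,\qquad q_2(z)=0.\tag{6.2}$$
The bound on $s=-q_0(z)$ is then automatic. Indeed, $k$ has a real place $w$ above $\nu_0$, and ramification of $B$ at $w$ forces $s>w(\theta)>C$.

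**Step 1: a solution over an extension of odd degree.** We use a simple case of Salberger's device [Sa].

Let $\Sigma$ be a finite set of places of $F$ containing the archimedean and dyadic ones. Enlarge it so that, for $v\notin\Sigma$, both $\delta$ and $\beta$ are units above $v$ and $\mathcal O_k\otimes_{\mathcal O_F}\mathcal O_v=\mathcal O_v[\theta]$. Choose a place $v_0\notin\Sigma$ that splits completely in $L$.

For $v\in\Sigma$, let $f_v\in F_v[T]$ be a monic cubic with three distinct roots in $F_v$, all close to $s_v$. Each of the three factors of $f_v(\theta)$ lies in $\beta\,\mathrm N(L_v^\times)$. As $\beta^2$ is a norm, we can write
$$f_v(\theta)=\beta(x_v^2-\delta y_v^2),\qquad x_v,y_v\in k_v.$$

By strong approximation for the additive group away from $v_0$, choose $x,y\in k$ close to $x_v,y_v$ for $v\in\Sigma$, and integral outside $\Sigma\cup\{v_0\}$. We can also ensure that no prime outside $\Sigma\cup\{v_0\}$ divides both. For this, first choose $x\ne0$, and then require $y\equiv1$ at the finitely many such primes dividing $x$.

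There is a unique monic cubic $f\in F[T]$ with
$$f(\theta)=\beta(x^2-\delta y^2)\ne0.$$
Its coefficients are integral outside $\Sigma\cup\{v_0\}$. For $v\in\Sigma$ it is close to $f_v$, so it splits over $F_v$ with all roots close to $s_v$. Let $s'$ be a root of an irreducible factor of $f$ of odd degree, and put $F'=F(s')$. The element $\theta-s'$ divides $f(\theta)$, so it is invertible in $k\otimes_FF'$.

We claim that $(\delta,\theta-s')\cong(\delta,\beta)$ at every place of every field factor of $k\otimes_FF'$.

- Above $\Sigma$, this holds because $s'$ is close to $s_v$.
- Above $v_0$, the element $\delta$ is a square.
- At any other place, $\theta-s'$ is integral. If it is a unit, both algebras split. Otherwise $f(\theta)\equiv f(s')=0$, so $x^2\equiv\delta y^2$ with $x,y$ not both zero in the residue field. Then $\delta$ is a local square, and both algebras again split.

The Hasse norm theorem now gives a solution of (6.2) over $F'$.

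**Step 2: descent.** The Amer–Brumer theorem [Br] states that two quadratic forms $q,q'$ over a field $K$ of characteristic different from $2$ have a common nontrivial zero if and only if $q+Tq'$ is isotropic over $K(T)$. Springer's theorem states that an anisotropic quadratic form remains anisotropic over extensions of odd degree. Together they show that the existence of a common nontrivial zero descends from $F'$ to $F$.

Apply this to the forms $q_1(z)-u^2$ and $q_2(z)$ on $L\oplus F$. We obtain a nontrivial common zero $(p,u)$. If $u\ne0$, then $p/u$ solves (6.2).

**Step 3: the case $u=0$.** Here $p\ne0$ and $q_1(p)=q_2(p)=0$. Let $b_m$ be the symmetric bilinear form with $b_m(z,z)=q_m(z)$.

The functionals $b_1(p,\cdot)$ and $b_2(p,\cdot)$ are independent, since every nontrivial combination of $q_1,q_2$ is nondegenerate. Their common kernel has dimension $4$ in the $6$-dimensional space $L$, so it contains a vector $e$ with $q_2(e)\ne0$. The functional $b_2(e,\cdot)$ does not vanish on this kernel, so it is independent of the first two. We can therefore choose $h\in L$ with
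$$2b_1(p,h)=1-q_1(e),\qquad2b_2(p,h)=-q_2(e),\qquad b_2(e,h)=0.$$
Adding a multiple of $p$ to $h$ preserves these equations. Since $b_2(p,h)\ne0$, we can use this freedom to arrange $q_2(h)=0$.

For $z(T)=p+Te+T^2h$ we then have
$$q_2(z(T))=0,\qquad q_1(z(T))=T^2(1+\alpha T+\alpha'T^2)$$
for some $\alpha,\alpha'\in F$. For $\lambda\in F$, the substitution $T=(\alpha-2\lambda)/(\lambda^2-\alpha')$ gives $1+\alpha T+\alpha'T^2=(1+\lambda T)^2$. For all but finitely many $\lambda$, this value of $T$ is defined and $T(1+\lambda T)\ne0$. Dividing $z(T)$ by $T(1+\lambda T)$ solves (6.2). ∎

Since $C$ is arbitrary, Lemmas 6.1 and 6.3 show that $M$ has small angles. This proves Theorem C. ∎

## 7. Proof of Theorem B

Theorem A handles complex hyperbolic manifolds of real dimension at least four. We show that every other $M$ of real dimension at least four has small angles.

The lattice is defined by an absolutely almost simple group $G$ over a totally real field $F$, noncompact at exactly one real place $\nu_0$. We use the standard classification of these groups [Ti, WM]; see also [BBKS] for the real hyperbolic case.

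**Real hyperbolic lattices from quadratic forms, and quaternionic and octonionic lattices.** In these cases $G$ is, up to isogeny, one of the following:

- the special orthogonal group of a diagonal quadratic form over $F$;
- the unitary group of a diagonal Hermitian form, with entries in $F$, over a totally definite quaternion algebra;
- the automorphism group of the Albert algebra of $3\times3$ matrices over a totally definite octonion algebra that are Hermitian for a diagonal ternary form over $F$.

In each case $G$ contains $\mathrm{SO}(q)$ for a ternary quadratic form $q$ over $F$ that is indefinite at $\nu_0$ and definite at the other real places. Its arithmetic subgroups act as lattices on a totally geodesic plane. Lemma 2.1 applies.

In the two remaining cases we find an $F$-subgroup $H$ isogenous to $\mathrm R_{k/F}\mathrm{SL}_1(B)$ with the following properties: $[k:F]\le3$, the field $k$ has exactly one complex place, and the quaternion algebra $B$ ramifies at all real places. This suffices. The group $H(F_{\nu_0})$ has a totally geodesic orbit homothetic to $\mathrm H^3_{\mathbb R}$, on which arithmetic subgroups of $H$ act as lattices. Section 6 and Lemma 2.1 then show that $M$ has small angles.

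**Real hyperbolic lattices from quaternionic skew-Hermitian forms.** Diagonalize the form as $\langle h_1,\dots,h_m\rangle$, where $\dim M=2m-1$ and $m\ge3$. At each real place, each $\langle h_i\rangle$ corresponds to a binary quadratic form. Exactly one of these binary forms is indefinite, say the one for $h_1$ at $\nu_0$.

Let $H$ be the special unitary group of $\langle h_1,h_2\rangle$. It has type $D_2=A_1\times A_1$, so it is isogenous to $\mathrm R_{k/F}\mathrm{SL}_1(B)$ for a quadratic étale algebra $k/F$. It is $\mathrm{SO}(3,1)$ at $\nu_0$ and compact at the other real places. Hence $k$ is a field, and $k$ and $B$ have the required properties.

**Trialitarian lattices in dimension seven.** We use a result of Belolipetsky, Bogachev, Kolpakov and Slavich [BBKS], in the form stated in [BSS, Proposition 3.2]. The group $G$ has a maximal $F$-torus on whose $D_4$ root system the Galois group acts as $S_3\times\{\pm1\}$. Here $S_3$ acts by diagram automorphisms, permuting the three end roots $\alpha_1,\alpha_2,\alpha_3$. Complex conjugation at $\nu_0$ acts by $\alpha_1\mapsto-\alpha_1$ and $\alpha_2\leftrightarrow-\alpha_3$.

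Let $H$ be generated by the root subgroups for $\pm\alpha_1,\pm\alpha_2,\pm\alpha_3$. This is an $F$-subgroup of type $A_1^3$ whose factors are permuted transitively. It is therefore isogenous to $\mathrm R_{k/F}\mathrm{SL}_1(B)$ for a cubic field extension $k/F$.

Complex conjugation exchanges two factors, so $k$ has a complex place above $\nu_0$. The third factor is compact at $\nu_0$, since $G(F_{\nu_0})$ has real rank one. At every other real place $H$ is compact. Thus $k$ and $B$ again have the required properties. This proves (1).

For (2), part (1) and Theorem A settle real dimension at least four. Surfaces have small angles, as do 3-manifolds with split quaternion algebra. For any other arithmetic 3-manifold, take nonzero anticommuting pure quaternions $i,j\in B$. The lines $\ell_i$ and $\ell_j$ cross at right angles, and both are axes by the observation at the start of Section 6 (compare [JR2]). So no example exists in dimension two or three. ∎
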